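\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pb}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Exit Laws for Small Noise Perturbations]{Exit Laws for Small Noise
Perturbations of a Multidimensional Peano Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-noise limits of ODEs in $\R^d$, $d\ge2$, whose vector field behaves
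like $\bar a(x/|x|)|x|^{\beta-1}x$ at zero, under isotropic $\alpha$-stable
perturbations. For positive $\bar a$ we treat all $\alpha\in(0,2]$ and all
$\beta<1$. If $\alpha+\beta>1$, we give a formula for the law of the direction of
exit from zero; here $\bar a$ may even change sign. If $\alpha+\beta=1$, this law has
density proportional to $\bar a$. If $\alpha+\beta<1$, every law occurs. This extends
a theorem of Pilipenko and Proske. We also prove their conjecture on the limit angle
in a strong form: positive continuous profiles $\bar a$, up to a constant factor,
correspond bijectively to positive continuous exit densities. Our condition on the
tangential part of the field is a Dini condition, and we show that it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

When a noisy algorithm or a physical system starts at an unstable equilibrium, one
wants to know in which direction it leaves. If the vector field $A$ is not Lipschitz
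at the equilibrium, the equation
\begin{equation}\label{eq:ode}
dX_0(t)=A(X_0(t))\,dt,\qquad X_0(0)=0,
\end{equation}
does not decide this, since it may have solutions leaving in all directions. The
zero-noise selection problem asks which of them, and with what probabilities, are
seen when a small random perturbation is added and then removed.

In dimension one, Bafico and Baldi \cite{BB} computed the probabilities of the two
extremal solutions for Brownian noise; other proofs are in \cite{DF,Tr}. Stable and
more general L\'evy noises were treated in \cite{FH,PaP}, and fractional Brownian
motion in \cite{MG}. In \cite{PP1} the problem was reduced, by a change of scale, to
the large time behaviour of a single equation. Tanaka, Tsuchiya and Watanabe
\cite{TTW} showed that an $\alpha$-stable noise need not restore uniqueness for a
$\beta$-H\"older drift when $\alpha+\beta<1$.

Less is known in higher dimensions. Singularities along a hyperplane are considered
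in \cite{PP2,KP}. Delarue and Maurelli \cite{DM} proved that for a class of gradient
fields Brownian noise selects directions where the angular part of the potential has
a local maximum. Li and Zhang \cite{LZ} proved immediate exit for bounded repulsive
drifts and studied the angle under a gradient assumption. For a different kind of
regularization, selection by the physical measure of a chaotic angular flow was
obtained in \cite{DMR}. In the negative direction, Galeati, Giovagnini and Sorella
\cite{GGS}, building on \cite{CCS}, constructed divergence-free H\"older fields with
no zero-noise limit.

The closest work is that of Pilipenko and Proske \cite{PP}. They consider
\begin{equation}\label{eq:sde}
dX_\ve(t)=A(X_\ve(t))\,dt+\ve\,dB(t),\qquad X_\ve(0)=0,
\end{equation}
where $B$ is a L\'evy process with
$\E e^{i\langle z,B(t)\rangle}=e^{-c|z|^\alpha t}$ and
$A(x)\sim\bar a(\hat x)|x|^\beta\hat x$ as $x\to0$; we write $\hat x=x/|x|$. They
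assume that $\alpha\in(1,2]$, $\beta<1$, $\alpha+\beta>1$ and $\bar a>0$, that $A$ is
locally Lipschitz off zero, and that its tangential part is $o(|x|^{\beta+\gamma})$
for some $\gamma>0$. They also assume that \eqref{eq:sde} is weakly well posed, and
that \eqref{eq:ode} has exactly one solution leaving zero immediately in each
direction, depending continuously on the direction. They prove that $X_\ve$ converges
in law, and that the exit direction is distributed as the limit of $\hat Y(t)$,
$t\to\infty$, for the model equation
\begin{equation}\label{eq:model}
dY(t)=\bar a(\hat Y(t))|Y(t)|^{\beta}\hat Y(t)\,dt+dB(t),\qquad Y(0)=0.
\end{equation}
For the existence of such limit angles see also \cite{Yu}. The law $\nu$ of the limit
angle is not determined in \cite{PP}. It is conjectured there (Remark 1.1) that in
general $\nu$ is neither uniform nor discrete, and that it favours directions where
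$\bar a$ is large.

\subsection{Aims and results}

Throughout, $d\ge2$, $\alpha\in(0,2]$, $\beta<1$, the function $\bar a:\Sp\to\R$ is
continuous, and $\sigma$ is the uniform probability measure on $\Sp$. Put
\begin{gather*}
\kappa=\alpha+\beta-1,\qquad p=\frac1{1-\beta},\\
h(x)=\bar a(\hat x)|x|^{\beta-1},\qquad
v(\vf)=\big((1-\beta)\bar a^+(\vf)\big)^p\vf .
\end{gather*}
The function $h$ and all drifts are set equal to $0$ at the origin.

Our first aim is to find the exit law for all values of the parameters. For
$\bar a>0$, Theorem \ref{thm:main} gives the following answer.
\begin{itemize}
\item If $\kappa>0$, the exit law is
\[
\nu(d\vf)=\frac\alpha\kappa\,
\E\bigg[\frac{h(B(1))}{\int_0^1h(B(s))\,ds}\,;\ \hat B(1)\in d\vf\bigg].
\]
\item If $\kappa=0$, it is
$\pi(d\vf)=\bar a(\vf)\sigma(d\vf)\big/\int\bar a\,d\sigma$.
\item If $\kappa<0$, every law on the sphere is the exit law of some family of
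solutions.
\end{itemize}
For $\kappa>0$ it is enough that $\bar a$ be positive somewhere, with a slightly
modified formula. This is exactly the condition for the noiseless model equation to
have a nonzero solution. We need neither Lipschitz continuity nor uniqueness for
\eqref{eq:sde}, and the power bound on the tangential part is replaced by a Dini
condition. The whole path converges in law as soon as almost every exit direction
determines the solution of \eqref{eq:ode}. In the plane this is automatic if
$\bar a>0$ and $A$ is locally Lipschitz off zero (Corollary \ref{cor:conv}).

The second aim is the conjecture of \cite{PP}. Theorem \ref{thm:density} shows that
for $\bar a>0$ the law $\nu$ has a positive continuous density, and that it is uniform
only for constant $\bar a$. Moreover, every positive continuous density comes from
exactly one $\bar a$, up to a constant factor.

Finally, Theorem \ref{thm:sharp} shows that for $\kappa>0$ no weaker monotone bound on
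the tangential part gives convergence, and that for $d\ge3$ the almost everywhere
uniqueness hypothesis cannot be omitted.

The main observation is that a radial drift is removed by a scalar integrating factor.
This does not alter the angle, and it changes the noise only by a time change. In this
way \eqref{eq:model} can be solved exactly. The same device handles the case
$\kappa=0$, where $\ve$ cannot be scaled out. The reduction to \eqref{eq:model} for
$\kappa>0$ follows the plan of \cite{PP1,PP}, and Lemmas \ref{lem:tight} and
\ref{lem:escape} are versions of arguments in \cite{PP}.

In \S\ref{sec:model} we solve the model equation and study $\nu$. The main theorem is
stated and proved in \S\ref{sec:small}. The auxiliary lemmas are proved in the
Appendix.

\begin{remk}
We do not treat $d=1$, nor sign-changing $\bar a$ when $\kappa\le0$. If $\bar a$
changes sign, the global dynamics may bring a solution back to zero, and we make no
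claim about the second exit.
\end{remk}

\section{The model equation for large times}\label{sec:model}

A solution always means a weak solution: $B$ is a L\'evy process with respect to a
filtration satisfying the usual conditions, the solution is adapted and c\`adl\`ag,
and the drift integral converges absolutely. Time is often written as a subscript.
The letters $c,C$ denote positive constants that may change, and $L$ is the generator
of $B$.

We use the following standard facts, see \cite{Sato}. The variable $B_t$ has a
positive bounded continuous density, and $\E\sup_{s\le t}|B_s|^k<\infty$ for
$0<k<\alpha$. With positive probability $B$ stays in a given ball around zero during a
given bounded time interval. Since $d\ge2$, almost surely neither $B_t$ nor $B_{t-}$
hits a given point at a positive time. Finally, almost surely
\begin{equation}\label{eq:khin}
|B_t|=o(t^q)\quad\text{as }t\to\infty\text{ if }q>1/\alpha,
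\quad\text{and as }t\to0\text{ if }q<1/\alpha .
\end{equation}

For fixed $K,\gamma>0$ let $\cB$ be the class of Borel vector fields $b$ such that
\[
|b(x)|\le K(|x|^\beta+|x|)\quad(x\ne0),\qquad
\langle b(x),x\rangle\ge-K|x|^{2-\alpha+\gamma}\quad(0<|x|\le1).
\]
If $\kappa>0$, the second bound follows from the first with $\gamma=\kappa$, after
doubling $K$.

\begin{lem}\label{lem:stab}
Let $\kappa\ge0$, and consider the equations $dY=b(Y)dt+dB$, $Y_0=0$, with $b\in\cB$.
\begin{enumerate}
\item[(a)] For $k\in(0,\alpha)$ and $t>0$ the variables
$\int_0^t|Y_s|^{k-\alpha}ds$ are bounded in probability, uniformly over $b\in\cB$ and
over all solutions. Here $0^{k-\alpha}=\infty$.
\item[(b)] Let $b_n\in\cB$ converge locally uniformly on $\R^d\setminus\{0\}$ to a
field $b$ that is continuous there. Then any sequence of corresponding solutions is
tight in the Skorokhod space, and its limit points are solutions with drift $b$.
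\item[(c)] If $b\in\cB$ is continuous off zero, a solution exists.
\end{enumerate}
\end{lem}

The next lemma is the isotropic version of the time change for stable integrals due
to Rosi\'nski and Woyczy\'nski \cite{RW}; see also \cite{Ka}.

\begin{lem}\label{lem:clock}
Let $g$ be a positive continuous adapted process and $u(t)=\int_0^tg_s^\alpha ds$. On
an extension of the probability space there is a copy $Z$ of $B$, independent of
$\mathcal F_0$, such that $\int_0^tg_s\,dB_s=Z_{u(t)}$ for all $t\ge0$.
\end{lem}

Both lemmas are proved in the Appendix. For a stable process $Z$ we write
\begin{equation}\label{eq:H}
H_u=\int_0^uh(Z_s)\,ds,\qquad H^*_u=\max_{s\le u}H_s,\qquad
T_\ell=\inf\{u:H_u=\ell\}.
\end{equation}

\begin{thm}\label{thm:model}
Let $\kappa>0$ and $\max\bar a>0$, and let $Z$ be a copy of $B$. Then $T=T_{1/\kappa}$
is a.s.\ finite. Equation \eqref{eq:model} has a solution, unique in law, and it is
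given by
\begin{equation}\label{eq:explicit}
Y\Big(\int_0^u(1-\kappa H_s)^{-\alpha/\kappa}ds\Big)
=(1-\kappa H_u)^{-1/\kappa}Z_u,\qquad 0\le u<T .
\end{equation}
Almost surely $|Y_t|\to\infty$ and $\hat Y_t\to\bar\Phi:=\hat Z_T$ as $t\to\infty$.
The law of $\bar\Phi$ is
\begin{equation}\label{eq:nu}
\nu(d\vf)=\frac\alpha\kappa\,
\E\Big[\frac{h^+(Z_1)}{H_1}\,;\ H_1=H_1^*>0,\ \hat Z_1\in d\vf\Big],
\end{equation}
and it is equivalent to the restriction of $\sigma$ to $\{\bar a>0\}$.
\end{thm}

\begin{proof}
\emph{Step 1. The functional $H$.} Since $1-\beta<\alpha\le d$, the function
$\E|Z_s|^{\beta-1}=Cs^{(\beta-1)/\alpha}$ is finite and integrable at zero. Hence $H$
is well defined. With $\theta=\kappa/\alpha$ we have, for $r>0$,
\begin{equation}\label{eq:scal}
(Z_{ru},H_{ru})_{u\ge0}\overset d=(r^{1/\alpha}Z_u,r^\theta H_u)_{u\ge0}.
\end{equation}
We claim that for every Borel set $G\subset\{\bar a>0\}$ with $\sigma(G)>0$,
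\begin{equation}\label{eq:pos}
\Pb(\hat Z_1\in G,\ H_1=H_1^*>0)>0 .
\end{equation}
Choose $x_0$ and $r$ so that $h\ge c_0>0$ on $\{|x-x_0|\le3r\}$ and the set
$G'=\{x:|x-x_0|\le r,\ \hat x\in G\}$ has positive Lebesgue measure. For large $M$,
\[
\inf_{|w|\le r}\Pb\Big(Z_1+w\in G',\ \int_0^1|h(Z_s)|ds\le M\Big)>0 .
\]
Let $u=1+3M/c_0$. Conditioning on the increments after time $1$, we see that with
positive probability $Z_u\in G'$, $\int_0^1|h(Z_s)|ds\le M$, and $|Z_s-Z_1|\le r$ on
$[1,u]$. On this event $H_u=H_u^*\ge2M$. Now \eqref{eq:scal} gives \eqref{eq:pos}.

In particular $\Pb(H_{1/n}>0\text{ infinitely often})\ge\Pb(H_1>0)>0$. By Blumenthal's
law, $\sup H>0$ a.s. By \eqref{eq:scal} the law of $\sup H$ is invariant under
dilations, so $\sup H=\infty$. Thus $T_\ell<\infty$ for all $\ell>0$. The times
$T_{\ell'}$ increase strictly to $T_\ell$ as $\ell'\uparrow\ell$, so $Z$ is a.s.\
continuous at $T_\ell$ by quasi-left-continuity. Also $Z_{T_\ell}\ne0$.

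\emph{Step 2. Solving the equation.} A solution exists by Lemma \ref{lem:stab}(c).
Let $Y$ be any solution, so that $dY=h(Y)Y\,dt+dB$. By Lemma \ref{lem:stab}(a) with
$k=\kappa$, the process
\[
\lambda_t=\exp\int_0^th(Y_s)\,ds
\]
is well defined, and $d(Y/\lambda)=\lambda^{-1}dB$. Lemma \ref{lem:clock} gives
$Y_t=\lambda_tZ_{u(t)}$ with $u(t)=\int_0^t\lambda_s^{-\alpha}ds$. Since $h$ is
homogeneous of degree $\beta-1=\kappa-\alpha$,
\[
d\lambda_t^{-\kappa}=-\kappa\lambda_t^{-\kappa}h(Y_t)\,dt
=-\kappa h(Z_{u(t)})\,du(t).
\]
Hence $\lambda_t^{-\kappa}=1-\kappa H_{u(t)}$. It follows that $u(t)<T$ and
$t=\int_0^{u(t)}(1-\kappa H_s)^{-\alpha/\kappa}ds$. If $u(\infty)<T$, this integral
would stay bounded as $t\to\infty$. So $u(\infty)=T$, and \eqref{eq:explicit}
expresses the whole path $Y$ as a function of $Z$. This proves uniqueness in law.
Moreover $\lambda_t\to\infty$ and $Z_{u(t)}\to Z_T\ne0$, which gives the two limits.

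\emph{Step 3. The law of the angle.} We use a scaling argument known from the study
of randomly rescaled Brownian motion \cite{Yor,RY}. By \eqref{eq:scal},
$\hat Z_{T_\ell}$ has law $\nu$ for every $\ell>0$. The function $H^*$ is absolutely
continuous, with $dH_u^*=\mathbf 1_{\{H_u=H_u^*>0\}}h^+(Z_u)\,du$. For a Borel
function $g\ge0$, substitute $\ell=H^*_u$ and then use \eqref{eq:scal}:
\begin{align*}
\int g\,d\nu&=\E\int_0^\infty g(\hat Z_{T_\ell})e^{-\ell}d\ell
=\int_0^\infty\E\big[g(\hat Z_u)h^+(Z_u)e^{-H_u};\,H_u=H^*_u>0\big]du\\
&=\E\Big[g(\hat Z_1)h^+(Z_1)\int_0^\infty u^{\theta-1}e^{-u^\theta H_1}du\,;\
H_1=H_1^*>0\Big].
\end{align*}
The inner integral equals $1/(\theta H_1)$, and \eqref{eq:nu} follows. Since
$\hat Z_1$ has law $\sigma$, the measure $\nu$ is absolutely continuous and is carried
by $\{\bar a>0\}$. The equivalence follows from \eqref{eq:pos}.
\end{proof}

\begin{thm}\label{thm:density}
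Let $\kappa>0$, and consider positive continuous functions $\bar a$.
\begin{enumerate}
\item[(a)] The law $\nu$ has a continuous density $f_{\bar a}$ with respect to
$\sigma$, and $\bar a/\max\bar a\le f_{\bar a}\le\bar a/\min\bar a$.
\item[(b)] If $\bar a_1/\bar a_2$ is not constant and is maximal at $\vf$, then
$f_{\bar a_1}(\vf)>f_{\bar a_2}(\vf)$. In particular, for nonconstant $\bar a$ we have
$f_{\bar a}>1$ where $\bar a$ is maximal and $f_{\bar a}<1$ where it is minimal.
\item[(c)] The map $\bar a\mapsto f_{\bar a}$ is a bijection from the positive
continuous functions, modulo constant factors, onto the positive continuous
probability densities.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $e_1\in\Sp$ and a Borel family of orthogonal matrices $O_\vf$ with
$O_\vf e_1=\vf$. Let $\Gamma$ be independent of $Z$ and uniformly distributed on the
stabilizer of $e_1$ in $O(d)$. Put $W_s=\Gamma O_{\hat Z_1}^{-1}Z_s$ for $s\le1$. Then
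$\hat W_1=e_1$, and an independent uniform element of $O(d)$ maps $W$ to a copy of $Z$.
For $O\in O(d)$ define
\[
J=\int_0^1|Z_s|^{\beta-1}ds,\qquad
m_O(g)=\frac1J\int_0^1g(O\hat W_s)|Z_s|^{\beta-1}ds .
\]
By \eqref{eq:nu} with $\bar a=1$, the measure
$d\tilde\Pb=\frac\alpha\kappa|Z_1|^{\beta-1}J^{-1}d\Pb$ is a probability measure. For
general $\bar a>0$, formula \eqref{eq:nu} says that $\nu$ has the density
\begin{equation}\label{eq:f}
f_{\bar a}(\vf)=\tilde\E\,\frac{\bar a(\vf)}{m_O(\bar a)},\qquad Oe_1=\vf .
\end{equation}
Because of $\Gamma$, this does not depend on the choice of $O$. Since $m_O$ is an
average, (a) follows by dominated convergence. Clearly $f_{\bar a}$ is unchanged when
$\bar a$ is multiplied by a constant.

We need two properties of $m_O$.

(P1) \emph{If $g\ge0$ is bounded and not $\sigma$-a.e.\ zero, then $m_O(g)>0$ a.s.}
For a fixed $O'\in O(d)$, the probability that $\int_0^ug(O'\hat Z_s)ds>0$ is positive
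and independent of $u>0$. By Blumenthal's law it equals $1$. The joint law of
$Z|_{[0,1/2]}$, $Z_1$ and $\Gamma$ is absolutely continuous with respect to the product
of their laws. We may therefore take $u=1/2$ and $O'=O\Gamma O_{\hat Z_1}^{-1}$.

(P2) \emph{If $0\le g_n\le1$, $g_n\to g$ weakly$^*$ in $L^\infty(\sigma)$ and
$O_n\to O$, then $m_{O_n}(g_n)\to m_O(g)$ in $L^2(\tilde\Pb)$.}
Indeed, $k_n=g_n\circ O_n-g\circ O$ tends weakly$^*$ to $0$, hence so does
$k_n\otimes k_n$. The mean square of the difference is the integral of
$k_n\otimes k_n$ against the probability measure $\tilde\E[m_I\otimes m_I]$. This
measure is absolutely continuous with respect to $\sigma\otimes\sigma$, because
$(Z_s,Z_t,Z_1)$ has a density for $0<s<t<1$.

To prove (b), normalize so that $\bar a_1\le\bar a_2$ with equality at $\vf$. By (P1),
$m_O(\bar a_1)<m_O(\bar a_2)$ a.s., and \eqref{eq:f} gives the claim. This also proves
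injectivity in (c).

For surjectivity let $f$ be a positive continuous density, and let $\|\cdot\|$ be the
supremum norm. Put $\cH g(Oe_1)=1/\tilde\E[1/m_O(g)]$, so that $f_g=g/\cH g$. By (P2),
$\cH$ sends weakly$^*$ convergent sequences in
$C_\eta=\{g\in C(\Sp):\eta\le g\le1\}$, $0<\eta<1$, to uniformly convergent ones. It is
therefore a continuous compact map of $C_\eta$ into itself. Schauder's theorem gives
$g_\eta\in C_\eta$ with
\[
g_\eta=\max(\eta,\ c_\eta f\,\cH g_\eta),\qquad
c_\eta=1/\|f\,\cH g_\eta\|\ge1/\|f\| .
\]
Thus $f_{g_\eta}\ge c_\eta f$, and integration gives $c_\eta\le1$. If
$\min g_\eta>\eta$ for some $\eta$, then $f_{g_\eta}=c_\eta f$, so $c_\eta=1$ and we
are done.

Suppose instead that $g_\eta(O_\eta e_1)=\eta$ for some $O_\eta$ and every $\eta$. Along
a sequence $\eta\to0$ we have $g_\eta\to g$ weakly$^*$ and $O_\eta\to O$. By Jensen's
inequality and $c_\eta\le1$,
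\[
\max_{O'}\tilde\E\,m_{O'}(g_\eta)\ge\|\cH g_\eta\|\ge1/\|f\| .
\]
So $g$ is not a.e.\ zero, by (P2). Then (P1), (P2) and bounded convergence yield
\[
0<\frac{\min f}{\|f\|}\le f_{g_\eta}(O_\eta e_1)
=\tilde\E\,\frac{\eta}{m_{O_\eta}(g_\eta)}\longrightarrow0,
\]
a contradiction.
\end{proof}

\section{Small-noise limits}\label{sec:small}

Write $A(x)=a(x)|x|^\beta\hat x+A_{tan}(x)$, where $\langle A_{tan}(x),x\rangle=0$.

\begin{assum}\label{as:A}
\leavevmode
\begin{enumerate}
\item $A$ is continuous on $\R^d\setminus\{0\}$, and $|A(x)|\le C|x|$ for $|x|\ge1$.
\item $a(x)-\bar a(\hat x)\to0$ as $x\to0$.
\item $|A_{tan}(x)|\le|x|^\beta\omega(|x|)$ near zero, where $\omega$ is nondecreasing
and $\int_0^1\omega(r)\,dr/r<\infty$.
\end{enumerate}
\end{assum}

The growth bound only serves to exclude explosion; it is also used in the proofs of
\cite{PP}.

If $\bar a(\vf)>0$, let $\cS(\vf)$ be the set of continuous paths
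$x:[0,\infty)\to\R^d$ that satisfy $x'=A(x)$ on $\{t:x(t)\ne0\}$ and
\[
\lim_{t\to0+}t^{-p}x(t)=v(\vf).
\]
We say that a family $(X_\ve)$ of solutions of \eqref{eq:sde} \emph{has exit law}
$\mu$ if it is relatively compact in law in the Skorokhod space as $\ve\to0$, and every
limit point belongs a.s.\ to $\cS(\Phi)$ for a random direction $\Phi$ with law $\mu$.

\begin{remk}\label{rem:out}
Let $\bar a>0$. Near zero, solutions of the ODE satisfy
$(|x|^{1-\beta})'=(1-\beta)a(x)\ge c$ and $|d\hat x/dr|\le C\omega(r)/r$, where
$r=|x|$. Hence a solution that leaves zero immediately never returns, has an initial
direction $\vf$, and belongs to $\cS(\vf)$.
\end{remk}

\begin{thm}\label{thm:main}
Let Assumption \ref{as:A} hold.
\begin{enumerate}
\item[(i)] If $\alpha+\beta>1$ and $\max\bar a>0$, then \eqref{eq:sde} has solutions,
and every family of solutions has the exit law $\nu$ given by \eqref{eq:nu}.
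\item[(ii)] If $\alpha+\beta=1$ and $\bar a>0$, then \eqref{eq:sde} has solutions, and
every family of solutions has the exit law $\pi=\bar a\,\sigma/\int\bar a\,d\sigma$.
\item[(iii)] If $\alpha+\beta<1$ and $\bar a>0$, then every probability measure on
$\Sp$ is the exit law of some family of solutions.
\end{enumerate}
\end{thm}

\begin{corl}\label{cor:conv}
In case (i) or (ii), suppose that $\cS(\vf)$ has at most one element for
$\sigma$-a.e.\ $\vf\in\{\bar a>0\}$. Then it has exactly one element $X_0(\cdot,\vf)$
for a.e.\ such $\vf$, and
\[
X_\ve\Rightarrow X_0(\cdot,\Phi),\qquad\ve\to0,
\]
where $\Phi$ has law $\nu$ or $\pi$, respectively. The hypothesis holds whenever
$d=2$, $\bar a>0$ and $A$ is locally Lipschitz off zero.
\end{corl}

For $d\ge2$ this contains the main theorem of \cite{PP}.

\begin{proof}
For any limit point, the conditional law of the path given $\Phi=\vf$ is carried by
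$\cS(\vf)$ for a.e.\ $\vf\in\{\bar a>0\}$. This proves the first statement.

Let $d=2$ and let $r_0$ be small. By Remark \ref{rem:out} and local uniqueness, an
element of $\cS(\vf)$ is determined by the point where it crosses the circle
$|x|=r_0$. Inside this circle, the lifted polar angle $\vartheta(r)$ of any trajectory
solves a scalar ODE with locally Lipschitz right-hand side and has a limit at $r=0$.
Solutions of this ODE are ordered, so the map $\vartheta(r_0)\mapsto\vartheta(0+)$ is
nondecreasing. Hence at most countably many of its fibres contain more than one
point.
\end{proof}

The proof of Theorem \ref{thm:main} goes as follows. In case (i) the process follows
the model equation on the scale $\ve^{\alpha/\kappa}$, and afterwards its direction is
frozen. In case (ii) the direction changes only over scales as small as
$\exp(-N\ve^{-\alpha})$, and there it follows an ergodic Markov process. In case (iii)
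the noise is negligible from the start. We use two lemmas, proved in the Appendix
under Assumption \ref{as:A}.

\begin{lem}\label{lem:tight}
Any family of solutions of \eqref{eq:sde} is relatively compact in law as $\ve\to0$.
Every limit point is continuous and solves $x'=A(x)$ on $\{t:x(t)\ne0\}$.
\end{lem}

\begin{lem}\label{lem:escape}
For any $a_0,\eta>0$ there is $\delta_0>0$ with the following property. Let
$\delta\le\delta_0$, $0<|x|\le\delta_0$ and $\bar a(\hat x)\ge a_0$, and put
\[
R(t)=\big(|x|^{1-\beta}+(1-\beta)\bar a(\hat x)t\big)^p .
\]
Let $\xi$ be c\`adl\`ag with $\xi(0)=0$, and suppose that $e=|\xi|/R$ satisfies
\begin{equation}\label{eq:small}
\sup_{t\le\delta}e(t)+\int_0^\delta e(t)R(t)^{\beta-1}dt\le\delta_0 .
\end{equation}
Then every solution of $z(t)=x+\int_0^tA(z(s))ds+\xi(t)$ satisfies
$|z(t)-R(t)\hat x|\le\eta R(t)$ for $t\le\delta$. This remains true if $A$ is changed
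on $\{|z|<|x|/4\}$.
\end{lem}

In cases (i) and (ii), existence of solutions follows from Lemma \ref{lem:stab}(c)
applied to $X_\ve/\ve$.

\subsection{Proof of Theorem \ref{thm:main}. The case
\texorpdfstring{$\alpha+\beta>1$}{alpha+beta>1}}

Put $\rho=\ve^{\alpha/\kappa}$ and $Y_\ve(t)=\rho^{-1}X_\ve(\rho^{1-\beta}t)$. Then
\[
dY_\ve=\rho^{-\beta}A(\rho Y_\ve)\,dt+d\tilde B,
\]
where $\tilde B$ is a copy of $B$. For $\rho\le1$ these drifts lie in one class $\cB$,
and they converge to $h(x)x$ locally uniformly off zero. By Lemma \ref{lem:stab}(b)
and Theorem \ref{thm:model}, $y_\ve:=Y_\ve(N)\Rightarrow Y(N)$ for each fixed $N>0$.

We apply Lemma \ref{lem:escape} to $z(t)=X_\ve(\rho^{1-\beta}N+t)$, with
$x=\rho y_\ve$. Since $\kappa>0$, we can choose $q\in(1/\alpha,p)$. By \eqref{eq:khin},
\[
M=\sup_{t\ge0}(1+t)^{-q}|\tilde B_{N+t}-\tilde B_N|
\]
is finite, and its law depends on neither $\ve$ nor $N$. If $|y_\ve|\ge1$, the noise
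in the equation for $z$ satisfies
\[
|\xi(t)|\le\rho M(1+\rho^{\beta-1}t)^q
\le M|y_\ve|^{q/p-1}\,|x|\,(1+|x|^{\beta-1}t)^q .
\]
If also $\bar a(\hat y_\ve)\ge a_0$, then $R(t)\ge c|x|(1+|x|^{\beta-1}t)^p$. So the
left side of \eqref{eq:small} is at most $C(a_0)M|y_\ve|^{q/p-1}$, whatever $\delta$
is.

Fix $\eta>0$. Choose $a_0>0$ with $\nu(\bar a>a_0)>1-\eta$, and let
$\delta=\delta_0(a_0,\eta)$. Recall that $|Y(N)|\to\infty$ and
$\hat Y(N)\to\bar\Phi$. Hence, for all large $N$ and then all small $\ve$, the
hypotheses of Lemma \ref{lem:escape} hold with probability at least $1-3\eta$.

Let $X_0$ be a limit point of $X_\ve$. Along a further subsequence
$(X_\ve,y_\ve)\Rightarrow(X_0,y)$, where $y$ has the law of $Y(N)$ and is a.s.\
nonzero. Passing to the limit in the conclusion of the lemma, we get
\[
\Pb\Big(\sup_{0<t\le\delta}|t^{-p}X_0(t)-v(\hat y)|\le\eta\max|v|\Big)\ge1-3\eta .
\]
Since $\eta$ is arbitrary, $t^{-p}X_0(t)$ converges a.s.\ as $t\to0$. The law of the
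limit is within Prokhorov distance $C\eta$ of the law of $v(\hat Y(N))$ for all large
$N$. Letting $N\to\infty$ and then $\eta\to0$, we see that it is the law of
$v(\bar\Phi)$. As $\bar a(\bar\Phi)>0$ a.s., this proves (i). \qed

\subsection{The case \texorpdfstring{$\alpha+\beta=1$}{alpha+beta=1}}

Now $h(x)=\bar a(\hat x)|x|^{-\alpha}$. Under $\Pb_\vf$ let $Z$ be the stable process
started at $\vf\in\Sp$, and define $H$ and $T_\ell$ by \eqref{eq:H}. For $\bar a=1$ the
process in the next lemma is the angular part of the Lamperti--Kiu representation of
$Z$, see \cite{KyP}. The proof is in the Appendix.

\begin{lem}\label{lem:erg}
All $T_\ell$ are finite, $\Theta_\ell=\hat Z_{T_\ell}$ is a Feller process on $\Sp$,
and its semigroup satisfies $\|P_\ell g-\pi(g)\|\to0$ as $\ell\to\infty$ for every
$g\in C(\Sp)$.
\end{lem}

Fix $N\ge1$ and $\eta>0$. Choose $r_0$ so that on $\{0<|x|\le r_0\}$ the function $a$
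lies between two positive constants and the bound in Assumption \ref{as:A}(3) holds.
Choose $M>1$ so that the event
\[
\Omega_M=\{1/M\le|Z_u|\le M\text{ for all }u\le T_{N+1}\}
\]
has $\Pb_\vf$-probability at least $1-\eta$ for all $\vf$. This is possible by
comparison with the rotation invariant case of the constant profile $\min\bar a$.

\emph{Step 1. Exit from an exponentially small ball.} Let
$r_\ve=\exp(-N\ve^{-\alpha})$ and $\tau=\inf\{t:|X_\ve(t)|\ge r_\ve\}$. We claim that,
in probability,
\begin{equation}\label{eq:tau}
\tau\to0,\qquad\ve^\alpha\log|X_\ve(\tau)|\to-N .
\end{equation}
Let $\alpha<2$. The expected number of jumps of $X_\ve$ of size greater than $s$ during
$[0,\tau]$ is $c\,\ve^\alpha s^{-\alpha}\E\tau$. For $s=2r_\ve$ there is at most one
such jump, so $\E\tau\le Cr_\ve^\alpha\ve^{-\alpha}\to0$. Taking $s=kr_\ve$ now gives
$\Pb(|X_\ve(\tau)|>(k+1)r_\ve)\le(2/k)^\alpha$. If $\alpha=2$, then
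$|X_\ve(\tau)|=r_\ve$. The same bound on $\E\tau$ follows from It\^o's formula for
$|X_\ve|^2$, since $\langle A(x),x\rangle\ge0$ near zero. This proves \eqref{eq:tau}.

\emph{Step 2. Removing the radial drift.} Fix a small $\delta>0$. Put
$X_t=X_\ve(\tau+t)$ and
\[
\lambda_t=|X_\ve(\tau)|\exp\int_0^{t\wedge\zeta}a(X_s)|X_s|^{-\alpha}ds,
\qquad U_t=X_t/\lambda_t .
\]
Here $\zeta$ is the minimum of $\delta$ and the first time when $|X|\ge r_0$ or
$|U|\notin(\frac1{2M},2M)$. Before $\zeta$ the process $\lambda$ increases and
$|X|\ge\lambda_0/(2M)$, so the definition makes sense. Let
$u(t)=\ve^\alpha\int_0^t\lambda_s^{-\alpha}ds$. Integration by parts and Lemma
\ref{lem:clock} give
\[
U_t=Z_{u(t)}+\int_0^t\lambda_s^{-1}A_{tan}(X_s)\,ds,\qquad t\le\zeta,
\]
where, given $\mathcal F_\tau$, $Z$ is a stable process started at $\hat X_\ve(\tau)$.
On $[0,\zeta)$ we also have
\begin{equation}\label{eq:lam}
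d\lambda^\alpha=\alpha\,a(X)|U|^{-\alpha}dt,\qquad
\ve^\alpha\,d\log\lambda=a(X)|U|^{-\alpha}du .
\end{equation}

We work on the event $\Omega_M\cap\{\lambda_0^\alpha\le\delta\}$, which has probability
at least $1-2\eta$ for small $\ve$. Constants may depend on $N$ and $M$, but not on
$\ve$ or $\delta$. We write $o_\delta(1)$ for quantities bounded by a deterministic
function of $\delta$, independent of $\ve$, that tends to zero with $\delta$. By
\eqref{eq:lam}, $ct\le\lambda_t^\alpha\le C\delta$ for $t\le\zeta$. Therefore
\begin{equation}\label{eq:UZ}
|U_t-Z_{u(t)}|\le\int_0^t\frac{|U_s|\,\omega(|X_s|)}{a(X_s)}\,d\log\lambda_s
\le C\int_0^{2M\lambda_t}\omega(r)\frac{dr}r=o_\delta(1).
\end{equation}
Let $\zeta'=\zeta\wedge u^{-1}(T_{N+1})$. For $t<\zeta'$, estimate \eqref{eq:UZ} and
Assumption \ref{as:A}(2) give $a(X_t)|U_t|^{-\alpha}=(1+o_\delta(1))h(Z_{u(t)})$. So by
\eqref{eq:lam},
\begin{equation}\label{eq:Hu}
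H_{u(t)}=(1+o_\delta(1))\,\ve^\alpha\log(\lambda_t/\lambda_0),\qquad t\le\zeta' .
\end{equation}
For small $\delta$ we have $r_\ve\le\lambda_0\le\lambda_t\le1$, and the right side is
less than $N+1$. Hence $\zeta'=\zeta$. Now \eqref{eq:UZ} shows that
$|U_\zeta|\in(\frac1{2M},2M)$ and $|X_\zeta|<r_0$. By right continuity,
$\zeta=\delta$. In particular
\begin{equation}\label{eq:lower}
|X_\ve(\tau+t)|\ge ct^{1/\alpha},\qquad t\le\delta .
\end{equation}

\emph{Step 3. Identification of the limit.} Let $X_0$ be a limit point of $X_\ve$. By
\eqref{eq:tau} and \eqref{eq:lower}, and since $\eta$ is arbitrary, $X_0$ leaves zero
immediately a.s. By Remark \ref{rem:out}, $X_0\in\cS(\Phi)$ with
$\Phi=\lim_{t\to0}\hat X_0(t)$.

On the event of Step 2, \eqref{eq:UZ} gives
$\hat X_\ve(\tau+\delta)=\Theta_\ell+o_\delta(1)$ with $\ell=H_{u(\delta)}$. By
\eqref{eq:tau}, \eqref{eq:Hu} and $c\delta\le\lambda_\delta^\alpha\le C\delta$, we have
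$\ell=N+o_\delta(1)$, up to a term that tends to zero in probability as $\ve\to0$.
Since $\Theta$ is a Feller process on a compact space,
$\sup_{|\ell-N|\le s}|\Theta_\ell-\Theta_N|\to0$ in probability as $s\to0$, uniformly
in the initial point. Letting $\ve\to0$ and then $\delta\to0$, we obtain for
$g\in C(\Sp)$
\[
|\E g(\Phi)-\pi(g)|\le\|P_Ng-\pi(g)\|+4\eta\|g\| .
\]
Let $\eta\to0$ and $N\to\infty$. Lemma \ref{lem:erg} proves (ii). \qed

\subsection{End of the proof. The case
\texorpdfstring{$\alpha+\beta<1$}{alpha+beta<1}}

Let $\Phi$ have the prescribed law and be independent of $B$. Put
$A_n(x)=\chi(n|x|)A(x)$, where $\chi:[0,\infty)\to[0,1]$ is continuous, vanishes near
$0$ and equals $1$ on $[1/4,\infty)$. The field $A_n$ is continuous and of linear
growth. So $dX^n=A_n(X^n)dt+\ve\,dB$, $X^n_0=\Phi/n$, has a weak solution.

Now $p<1/\alpha$. Choose $q\in(p,1/\alpha)$. By \eqref{eq:khin},
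$M=\sup_{0<t\le1}t^{-q}|B_t|$ is finite. Apply Lemma \ref{lem:escape} with $x=\Phi/n$,
$\xi=\ve B$ and $a_0=\min\bar a$, and write $R_n$ for $R$. Since $R_n(t)\ge ct^p$, the
left side of \eqref{eq:small} is at most $CM\delta^{q-p}$ for $\ve,\delta\le1$. Thus for
every $\eta\in(0,1/2)$ there is $\delta>0$ such that, for all $\ve\le1$ and all large
$n$,
\begin{equation}\label{eq:super}
\Pb\big(|X^n_t-R_n(t)\Phi|\le\eta R_n(t)\text{ for all }t\le\delta\big)\ge1-\eta .
\end{equation}
On this event $|A_n(X^n_t)|\le CR_n'(t)$ for $t\le\delta$, and
$|X^n_\delta|\ge c\delta^p$.

Next we show that $X^n$ stays away from zero after time $\delta$. The variables
$\sup_{s\le t}|X^n_s|$ are tight, as in \eqref{eq:sup} below. Uniformly in $n$ we have
$\langle A_n(x),x\rangle\ge-C|x|^2$ on $\R^d$. If $\alpha<d$, the function
$V(x)=(s^2+|x|^2)^{(\alpha-d)/2}$ satisfies $LV\le0$, because it is the Riesz potential
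of a positive multiple of $(s^2+|x|^2)^{-(d+\alpha)/2}$; see \cite{Lieb}. Hence
$e^{-Ct}V(X^n_t)$ is a supermartingale. If $\alpha=d=2$, then
$\log(s^2+|X^n_t|^2)+Ct$ is a local submartingale, which we stop on leaving a large
ball. In both cases $C$ is independent of $s$ and $n$. Optional stopping and $s\to0$
give, for $t>\delta$,
\[
\lim_{r\to0}\ \sup_n\ \Pb\Big(|X^n_\delta|\ge c\delta^p,\
\inf_{[\delta,t]}|X^n|\le r\Big)=0 .
\]

It follows that, for fixed $\ve$, the processes $\int_0^\cdot A_n(X^n_s)ds$ are tight
in $C([0,\infty))$. Take a subsequential limit jointly with $B$ and $\Phi$, and call the
limit of $X^n$ $X_\ve$. This process is bounded away from zero on compact subsets of
$(0,\infty)$, so it satisfies \eqref{eq:sde} there. It inherits \eqref{eq:super}:
\[
\Pb\Big(\sup_{0<t<\delta}|t^{-p}X_\ve(t)-v(\Phi)|\le\eta\max|v|\Big)\ge1-\eta .
\]
As $\eta$ is arbitrary and $p\beta>-1$, the drift is a.s.\ integrable at time zero.
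Independence of the increments of $B$ from the past survives the limit. So $X_\ve$
solves \eqref{eq:sde}. Finally, $\delta$ does not depend on $\ve$, and the last bound
passes to every joint limit point of $(X_\ve,\Phi)$. Together with Lemma
\ref{lem:tight} this proves (iii). \qed

\subsection{Sharpness of the assumptions}

\begin{thm}\label{thm:sharp}
Let $\alpha+\beta>1$. In each of the following cases there is a field $A$, smooth off
zero, with $a\equiv1$ and $|A_{tan}(x)|\le|x|^\beta\omega(|x|)$, such that no family of
solutions of \eqref{eq:sde} converges in law as $\ve\to0$.
\begin{enumerate}
\item[(a)] $d\ge2$, and $\omega$ is any prescribed nondecreasing function with
$\omega(0+)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$.
\item[(b)] $d\ge3$, and $\omega$ is a suitable nondecreasing function with
$\int_0^1\omega(r)\,dr/r<\infty$. In this case Assumption \ref{as:A} holds.
\end{enumerate}
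\end{thm}

Rearrangements at smaller and smaller scales, with an outcome that depends on parity,
are familiar from \cite{Dep,CCS,GGS}. Our task is easier than theirs, because the
fields need not preserve volume.

\begin{proof}
\emph{Step 1. A general construction.} Let $w_n(s,\vf)$, $s\in[0,1]$, be smooth
time-dependent tangent fields on $\Sp$ with time-one maps $S_n$. Put
$F_n=S_1\circ\dots\circ S_n$, and let $\mu_n$ be the image of $\sigma$ under $F_n$. Let
$I_n\subset(0,1)$ be disjoint compact intervals, each to the left of the previous one,
tending to zero. Let $\chi_n$ be smooth and nondecreasing, equal to $0$ to the left of
$I_n$ and to $1$ to the right, with $r\chi_n'(r)\|w_n\|\le1$. Define
\[
A_n(r\vf)=r^\beta\Big(\vf+\sum_{j\le n}r\chi_j'(r)\,w_j(\chi_j(r),\vf)\Big),
\qquad A=A_\infty .
\]
For $A_n$, the unique solution leaving zero immediately in direction $\vf$ is at
$F_n(\vf)$ at time $p$. Corollary \ref{cor:conv} applies to $A_n$, with $\nu=\sigma$ and
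for every family of solutions. So there is $\ve_n<1/n$ such that, for every solution
with drift $A_n$, the law of $X_{\ve_n}(p)$ is within Prokhorov distance $1/n$ of
$\mu_n$. By Lemma \ref{lem:stab}(b), if $I_{n+1}$ is close enough to zero, then the same
holds for the drift $A$ with distance $2/n$, whatever the later choices are.

We choose the intervals inductively in this way. It remains to find $w_n$ such that
$\mu_n$ does not converge and the bound on $A_{tan}$ can be met with each $I_n$
arbitrarily close to zero.

\emph{Step 2. Proof of (a).} Take $w$ whose time-one map $S$ does not preserve
$\sigma$. Use $w$ and its time reversal alternately, so that $F_n$ alternates between
$S$ and the identity. Since $\int_0^r\omega(s)\,ds/s=\infty$ for every $r>0$, we can
achieve $r\chi_n'(r)\|w\|\le\min(1,\omega(r))$ with $I_n$ arbitrarily close to zero.

\emph{Step 3. Proof of (b).} Suppose that $\sum\|w_n\|<\infty$. Take
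$I_n=[e^{-2s_n},e^{-s_n}]$ with $s_n\ge1$ as large as needed, and
$r\chi_n'\le2/s_n$. Then
\[
\omega(r)=\sum_n2\|w_n\|s_n^{-1}\mathbf 1_{\{r\ge e^{-2s_n}\}}
\]
is nondecreasing, gives the required bound on $A_{tan}$, and satisfies
$\int_0^1\omega(r)\,dr/r=4\sum\|w_n\|$.

By stereographic projection, identify a cube $Q\subset\R^{d-1}$ with a part of the
sphere with $\sigma(Q)>0.9$. Let $G_0,G_1\subset Q$ be open balls with disjoint
closures. We construct $w_n$ with $\|w_n\|\le C2^{-n}$ such that
\begin{itemize}
\item both $F_n^{-1}G_0$ and $F_n^{-1}G_1$ meet every open dyadic subcube of $Q$ of
generation $n$;
\item $\sigma(F_n^{-1}G_{n\bmod2})>0.8$ for $n\ge1$.
\end{itemize}
The second property excludes convergence of $\mu_n$.

Start with $F_0=\mathrm{id}$. Given $F_n$, we build $S_{n+1}^{-1}$ simultaneously in all
open cubes $q$ of generation $n$, using fields compactly supported in $q$. Take a small
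ball $D\subset q\cap F_n^{-1}G_{(n+1)\bmod2}$ with centre $x_0$, and a closed cube
$q'$ with $D\subset q'\subset q$ that fills almost all of $q$. First use the field
$\operatorname{diam}(q)\,(x-x_0)/|x-x_0|$, multiplied by a cutoff with values in
$[0,1]$ that equals $1$ on $q'\setminus D$ and vanishes near $x_0$ and near
$\partial q$. The time-one image of $D$ covers $q'$.

The images of the two sets $F_n^{-1}G_i$ are open and still meet $q$. Mark $2^{d-1}$
points of $q$ in each of them. Move the marked points one at a time so that every child
of $q$ receives one point of each kind. Since $d-1\ge2$, each move can follow a path of
length at most $2\operatorname{diam}q$ that avoids the other marked points. It is
realized by a field of size $C2^{-n}$ supported in a tube of arbitrarily small measure
around the path.

The number of these operations in $q$ depends only on $d$. Their smooth concatenation,
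reversed in time, is the required field $w_{n+1}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Outside the unit ball $|b(x)|\le2K|x|$. Gronwall's inequality, applied from the last
visit to this ball, gives
\begin{equation}\label{eq:sup}
\sup_{s\le t}|Y_s|\le\Big(1+4\sup_{s\le t}|B_s|\Big)e^{2Kt}.
\end{equation}

(a) For $\eta\in(0,1]$ let $w_\eta(x)=\eta^2+|x|^2$ and $V_\eta=w_\eta^{k/2}$. Since
$d\ge2$,
\[
\Delta V_1=k\,w_1^{k/2-2}\big(d+(d+k-2)|x|^2\big)\ge c\,w_1^{k/2-1}.
\]
For $\alpha<2$ we have
$LV_1(x)=c\int_0^\infty(M_rV_1(x)-V_1(x))r^{-1-\alpha}dr$, where $M_rV_1(x)$ is the mean
of $V_1$ over the sphere of radius $r$ around $x$. The difference $M_rV_1-V_1$ is
nonnegative, and it is at least $cr^2w_1^{k/2-1}$ for $r\le w_1^{1/2}$. Integrating and
rescaling, we obtain for all $\alpha\in(0,2]$
\[
LV_\eta\ge c\,w_\eta^{(k-\alpha)/2},
\]
with $c$ independent of $\eta$. For $|x|\le1$,
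\[
\langle b,\nabla V_\eta\rangle=k\,w_\eta^{k/2-1}\langle b(x),x\rangle
\ge-kK|x|^\gamma w_\eta^{(k-\alpha)/2}.
\]
Hence on $\{|x|\le R\}$
\[
LV_\eta+\langle b,\nabla V_\eta\rangle\ge\tfrac c2\,w_\eta^{(k-\alpha)/2}-C_R .
\]
Apply It\^o's formula up to the exit time $\tau_R$ from this ball. By \eqref{eq:sup}
and $k<\alpha$, the expectation of $\sup_{s\le t}V_\eta(Y_s)$ is bounded uniformly in
$\eta$ and $b$. Taking expectations and letting $\eta\to0$, we get
$\E\int_0^{t\wedge\tau_R}|Y_s|^{k-\alpha}ds\le C(R,t)$. Together with \eqref{eq:sup}
this proves (a).

(b) Since $\beta>-\alpha$, there are $m>1$ and $k\in(0,\alpha)$ with
$m\beta\ge k-\alpha$. By (a) and \eqref{eq:sup}, the variables
$\int_0^t|b_n(Y^n_s)|^mds$ are bounded in probability. By H\"older's inequality,
$D^n=Y^n-B$ is tight in $C([0,\infty))$.

Pass to a subsequence and a Skorokhod representation in which $(D^n,B^n)\to(D,B)$
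a.s., and put $Y=D+B$. Then $Y^n_s\to Y_s$ for a.e.\ $s$. By (a) and Fatou's lemma,
$\int_0^t|Y_s|^{k-\alpha}ds<\infty$. So $Y_s\ne0$ and $b_n(Y^n_s)\to b(Y_s)$ for a.e.\
$s$. The bound in $L^m$ upgrades this to convergence in $L^1[0,t]$ in probability.
Hence $D=\int_0^\cdot b(Y_s)ds$. Independence of the increments of $B$ from the past of
$(D,B)$ passes to the limit.

(c) Multiply $b$ by continuous cutoffs with values in $[0,1]$ that vanish near zero
and equal $1$ outside shrinking balls. The resulting fields lie in $\cB$. They are
continuous and of linear growth, so weak solutions exist. Now apply (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clock}]
Let $I_t=\int_0^tg\,dB$ and $t_s=\inf\{t:u(t)>s\}\in[0,\infty]$. By It\^o's formula,
$\exp(i\langle z,I_t\rangle+c|z|^\alpha u(t))$ is a local martingale, where $c$ is the
constant in the characteristic function of $B$. Stopped at $t_s$ it is bounded, hence
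convergent. As this holds for every $z$, the limit $I_\infty$ exists a.s.\ on
$\{u(\infty)<\infty\}$. Take an independent copy $B'$ of $B$ and put
$Z_s=I_{t_s}+B'_s-B'_{s\wedge u(\infty)}$. By optional sampling and independence,
$\exp(i\langle z,Z_s\rangle+c|z|^\alpha s)$ is a martingale with respect to
$\mathcal F_{t_s}\vee\mathcal F^{B'}_s$ for every $z$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Fix $T,\eta>0$. As in \eqref{eq:sup}, there is a constant $R$ such that, with
probability tending to $1$, $|X_\ve|\le R$ and $\ve|B|\le\eta/100$ on $[0,T]$. Suppose
that this holds and that $|X_\ve(t)-X_\ve(s)|>\eta$ for some $s<t\le T$. Then $[s,t]$
contains a subinterval on which $|X_\ve|\ge\eta/8$ and over which $X_\ve$ moves by at
least $\eta/8$. Since $A$ is bounded on $\{\eta/8\le|x|\le R\}$, we get
$t-s\ge c(\eta,R)$. This gives relative compactness and continuity of the limit points.
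The ODE follows from the continuity of $A$ off zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Here $o(1)$ refers to $\delta_0\to0$. It is uniform in $x$, $\xi$, $z$ and $t$, and
constants may depend on $a_0$. Note that $R(\delta)=o(1)$ and
$R'=\bar a(\hat x)R^\beta$.

The function $y=z-\xi$ is absolutely continuous and $y'=A(z)$. Let $t_*\le\delta$ be
the largest time such that $R/2\le|y|\le2R$ on $[0,t_*]$. If $\delta_0\le1/4$, then on
this interval $R/4\le|z|\le3R$ and $|\hat z-\hat y|\le4e$. Projecting $A(z)$
orthogonally to $y$, we obtain
\[
|\hat y'|\le|y|^{-1}\big(|A_{tan}(z)|+C|z|^\beta|\hat z-\hat y|\big)
\le CR^{\beta-1}\big(\omega(3R)+e\big).
\]
Hence
\[
|\hat y(t)-\hat x|\le C\int_0^{3R(\delta)}\omega(r)\frac{dr}r+C\delta_0=o(1),
\qquad t\le t_* .
\]
So $\hat z=\hat x+o(1)$, $a(z)=\bar a(\hat x)+o(1)$ and $|z|/|y|=1+o(1)$. Therefore
\[
(|y|^{1-\beta})'=(1-\beta)|y|^{-\beta}\langle\hat y,A(z)\rangle
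=(1-\beta)\bar a(\hat x)(1+o(1)),
\]
and $|y|=(1+o(1))R$ on $[0,t_*]$. For small $\delta_0$ this forces $t_*=\delta$, and
$|z-R\hat x|=o(1)R$. Only values of $A$ at points with $|z|\ge|x|/4$ were used.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erg}]
First let $\bar a=1$. The functional $H$ is finite because $Z$ stays away from zero on
bounded time intervals. Put $\tau_0=0$ and
$\tau_{n+1}=\inf\{u>\tau_n:|Z_u-Z_{\tau_n}|\ge|Z_{\tau_n}|/2\}$. By scaling and
isotropy the increments $H_{\tau_{n+1}}-H_{\tau_n}$ are i.i.d.\ and positive, so
$H_\infty=\infty$. By the strong Markov property and scaling, $\Theta$ is Markov. It is
right continuous and its semigroup commutes with $O(d)$, so it is Feller. Let $\Lambda$
be its generator on $C(\Sp)$. We have
\[
(1-\Lambda)^{-1}g(\vf)=\E_\vf\int_0^\infty e^{-H_u}g(\hat Z_u)|Z_u|^{-\alpha}du .
\]
This Markov kernel is equivalent to $\sigma$ and is $O(d)$-invariant. So it has a
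positive integrable density of the form $k(\langle\vf,\psi\rangle)$. Consequently
$(1-\Lambda)^{-1}$ is symmetric in $L^2(\sigma)$. It is compact on $C(\Sp)$, as one sees
by approximating $k$ in $L^1$ by continuous kernels. By the maximum principle its only
fixed points are the constants.

For general $\bar a>0$, the process $\Theta$ is the time change of the preceding one by
the inverse of $\int_0^\cdot\bar a(\Theta_s)ds$. On a compact space, such a time change
with a positive continuous function gives a Feller process with generator
$\mathcal G=\bar a^{-1}\Lambda$ and the same domain $\mathcal D$; see \cite{Do} and
\cite[Chapter 4]{BSW}. The operator $\mathcal G$ is symmetric in $L^2(\pi)$. Thus
$P_\ell$ extends to a self-adjoint contraction semigroup on $L^2(\pi)$, and it
preserves $\pi$. By the spectral theorem, $P_\ell g$ converges in $L^2(\pi)$ as
$\ell\to\infty$.

Let $g\in\mathcal D$. Then $(1-\Lambda)P_\ell g=P_\ell g-\bar a\,P_\ell\mathcal Gg$ is
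bounded in $C(\Sp)$. By compactness of the resolvent, $P_\ell g$ converges uniformly.
The limit is invariant, so it lies in the kernel of $\Lambda$ and is constant. This
constant is $\pi(g)$. Since $\mathcal D$ is dense in $C(\Sp)$, the lemma follows.
\end{proof}

\end{document}
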